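\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Qpb}{\overline{\mathbb Q}_p}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Zl}{\mathbb Z_{(p)}}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ch}{\mathbb X}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ul}{\underline}
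\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fil}{Fil}

\title{Exactness of the Relative Cutter\\ in the Chabauty--Kim--Kantor Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Chabauty--Kim--Kantor method of Corwin and Zehavi sorts the integral
points of a curve by the reductive Galois type of an auxiliary family. It
then confines each stratum, one residue disk at a time, to a $p$-adic
analytic locus. Their main theorem shows that these loci are finite for
certain curves over $\Q$, assuming the Bloch--Kato conjecture. We prove that
the family can be chosen so that each locus is exactly one point. The result
is unconditional. It holds for every hyperbolic curve with a basepoint over
every number field, at every prime of good reduction, and also for
subvarieties of any dimension in moduli spaces of pointed curves. For the same
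family, distinct $p$-adic integral points have distinct local reductive Galois
types.

The main ingredient is a $p$-adic Torelli theorem at finite level. A punctured
curve with good reduction is determined by the $\Qp$-cohomology of one abelian
cover of bounded degree, with its Galois and deck actions. The proof combines
the $p$-adic continuity of Frobenius in the exponents of a tame character with
a rigidity argument on the digits of those exponents.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the loci produced by the relative cutter of Corwin and
Zehavi~\cite{CZ}, for a suitable choice of auxiliary family. We first explain
the problem. The results are stated in \S\ref{ss:results}; the principal one
is Theorem~\ref{thm:main}.

\subsection{Motivation: From Finite Loci to Exact Loci}

Let $K$ be a number field, $S$ a finite set of finite places, and $p$ a prime
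lying below no place of $S$. Let $\Xc$ be a smooth $\Oc_{K,S}$-scheme of
finite type with geometrically connected generic fibre $X$. An
\emph{abelian-by-finite family} is a composite
\[
f:A\longrightarrow\Xc_1\longrightarrow\Xc
\]
of a polarized abelian scheme and a finite \'etale cover. Put
$\mathcal L=R^1f_*\Qp$, and let $\Rc$ be the Zariski closure of its geometric
monodromy.

\begin{definition}[{Reductive Galois type; cf.~\cite[\S4.2]{CZ}}]
\label{def:type}
Let $E\supseteq K$ be a field and $x,y\in X(E)$. The \emph{reductive path
torsor} is the Zariski closure, in
$\operatorname{Isom}(\mathcal L_{\bar x},\mathcal L_{\bar y})$, of the
transports along \'etale paths in $X_{\bar E}$. We say that $x$ and $y$ have
the \emph{same reductive Galois type over $E$} if this torsor has a
$G_E$-fixed $\Qpb$-point.
\end{definition}

Suppose that $X$ is a curve. Following Kantor~\cite{Ka}, Corwin and Zehavi
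fix a place $v\mid p$, an integral point $b$, and a finite-type motivic
quotient $\mathcal G_n$ of the completion of $\pi_1(X_{\bar K})$ relative to
$\Rc$. In the residue disk of $b$ they define sets
\[
\Sigma_b^{\mathrm{glob}}\subseteq\Sigma_b^{\mathrm{loc}}
\]
of integral and of local points, all having the type of $b$ over $K_v$. They
also construct a closed Selmer image $\mathscr W_n$ in a period domain
$\Fil_n$. Its preimage under the period map contains
$\Sigma_b^{\mathrm{glob}}$. If
\begin{equation}\label{eq:proper}
\dim\mathscr W_n<\dim\Fil_n,
\end{equation}
then this preimage is finite on a closed disk $D_b^+$ containing all the
$K_v$-points of the residue disk \cite[\S5.5]{CZ}. This is the \emph{relative
cutter}. Their main theorem \cite[\S1.2.3]{CZ} obtains \eqref{eq:proper} from a
numerical inequality for Selmer dimensions. It requires $K=\Q$, the
Bloch--Kato conjecture, and a curve which either has genus at least $2$ or is
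modular with enough Eisenstein classes.

Unconditional finiteness theorems are known in related settings. Lawrence and
Venkatesh~\cite{LV} show that the local type has finite fibres when Frobenius
permutes the blocks of their family in long cycles. Betts and Stix~\cite{BS}
extend that method to Selmer sections. More recently, Zehavi~\cite{Ze} proved
Kim's dimension inequality for projective curves over $\Q$ without
Bloch--Kato. None of these results identifies the finite set that it produces.

In the unipotent theory, Kim's conjecture \cite[Conjecture~3.1]{BDKW} predicts
that the finite set eventually contains no extra points. The corresponding
question for the relative cutter is whether its locus can be made equal to
$\Sigma_b^{\mathrm{glob}}$. We show that it can.

\subsection{Main Results}\label{ss:results}

\subsubsection{The Exact Cutter}

\begin{convention}[The two cases]\label{conv:cases}
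We assume that $\Xc$ is of one of the following kinds.
\begin{itemize}
\item The \emph{curve case}: $\Xc$ is the complement of an \'etale divisor,
possibly empty, in a smooth proper curve; $X$ is hyperbolic; and $\Xc$ has an
integral basepoint.
\item The \emph{moduli case}: $\Xc$ has a morphism to
$\mathcal M_{g_0,r}[\ell]$ which is injective on the geometric points of $X$.
Here $\mathcal M_{g_0,r}[\ell]$ is the fine moduli scheme of smooth curves of
genus $g_0\geq2$ with $r\geq1$ marked points and full level $\ell$ structure,
and $\ell\neq p$ is an odd prime. The dimension of $X$ is arbitrary.
\end{itemize}
\end{convention}

Let $E/\Qp$ be a finite extension containing $K$, with uniformizer $\varpi$,
and let $b\in\Xc(\Oc_E)$. Write $D_b^+$ for the closed rigid-analytic polydisk
of radius $|\varpi|$ about $b$. Its $E$-points are those of the residue disk of
$b$. The Gauss--Manin connection and the Hodge filtration give a period map
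\[
\Phi:D_b^+\longrightarrow\operatorname{Gr}\bigl(H^1_{\dR}(A_b/E)\bigr),
\qquad A_b=f^{-1}(b).
\]
Let $\Rc^{\varphi=1}$ be the centralizer of the $E$-linear crystalline
Frobenius in the de Rham monodromy group $\Rc^{\dR}$. Let $\mathscr W_b$ be the
Zariski closure of the orbit $\Rc^{\varphi=1}\cdot\Phi(b)$.

\begin{theorem}[Exactness]\label{thm:main}
Let $\Xc$ be as in Convention~\ref{conv:cases}, and let $d\geq1$. After adding
to $S$ finitely many places not above $p$, there is an abelian-by-finite family
over $\Xc$ with the following properties, for every $E\supseteq K$ with
$[E:\Qp]\leq d$.
\begin{enumerate}
\item Two points of $\Xc(\Oc_E)$ with the same reductive Galois type over $E$
are equal.
\item For every $b\in\Xc(\Oc_E)$,
\[
\{y\in D_b^+(\Qpb)\mid \Phi(y)\in\mathscr W_b\}=\{b\}.
\]
\end{enumerate}
The degree of $\Xc_1\to\Xc$ and the relative dimension of $A$ are bounded in
terms of $p$, $d$ and either the genus and number of punctures of $X$ (curve
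case) or $g_0,r,\ell$ (moduli case).
\end{theorem}

In~(1), the two points need not lie in the same residue disk.

\begin{corollary}[The loci of the relative cutter]\label{cor:main}
Take $d=[K:\Q]$. For every $v\mid p$ and every integral point $b$, the only
point of $\Xc(\Oc_{K_v})$ having the type of $b$ over $K_v$ is $b$. In
particular, for every finite-type motivic quotient,
\[
\Sigma_b^{\mathrm{glob}}=\Sigma_b^{\mathrm{loc}}=\{b\}.
\]
\end{corollary}

Thus the integral points are in bijection with the reductive types that they
realize. The step from finitely many types to finitely many points, which is
where \cite{CZ} uses Bloch--Kato, now requires no hypothesis.

\begin{remark}[Comparison with the setting of Corwin and Zehavi]
A neutral Selmer class has trivial reductive pushout. Hence, whenever
$\mathscr W_n$ is defined for our family, it projects into $\mathscr W_b$.
Theorem~\ref{thm:main}(2) then gives \eqref{eq:proper} for every quotient, and
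shows that the cutting function on $D_b^+$ can be taken to vanish only at $b$.

We do not prove the numerical inequality of \cite{CZ}; we prove the conclusion
for which it is used, in the sharper form above. Our family is also different
from theirs. Its fibres carry an action of a finite abelian group, so it does
not have full symplectic monodromy. The proof uses no information about the
size of the monodromy group.
\end{remark}

Finite covers alone cannot give Theorem~\ref{thm:main}, since their local types
are locally constant. Nor can the universal elliptic curve, for which the
Frobenius centralizer has an open orbit in the period domain $\mathbb P^1$.

\subsubsection{A Torelli Theorem at Finite Level}

A \emph{marked curve} over a scheme $B$ is a smooth proper curve $C\to B$, with
geometrically connected fibres of genus $g\geq3$, together with five disjoint
sections $P_0,\dots,P_4$. Put $Z=P_1+\dots+P_4$. Let $Y_N\to C$ be the maximal
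abelian cover of exponent $N$ branched along $Z$ and pointed over $P_0$, and
let $\Delta_N$ be its deck group; see Fact~\ref{fact:cover}.

\begin{theorem}[Finite-level Torelli]\label{thm:intro-torelli}
Given $g$, $p$ and $d$, there is an integer $N$ prime to $p$ with the following
property. Let $[E:\Qp]\leq d$, and let $C,C'$ be marked curves of genus $g$
over $\Oc_E$ with non-hyperelliptic generic fibres. Suppose that there are
\begin{itemize}
\item an isomorphism $\Delta_N(\bar E)\to\Delta_N'(\bar E)$ compatible with the
four inertia homomorphisms from $\mu_N(\bar E)$, and
\item a $G_E$-equivariant isomorphism
$H^1(Y_{N,\bar E},\Qpb)\to H^1(Y'_{N,\bar E},\Qpb)$ which intertwines the deck
actions through it.
\end{itemize}
Then $(C,Z)$ and $(C',Z')$ are isomorphic over $\bar E$.
\end{theorem}

Here is the idea. A tame character $\chi$ has exponents $a\in(0,1)^4$ at the
punctures. Transporting Hodge filtrations by Frobenius gives a configuration of
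subspaces in the $\chi$-part of the cohomology, and the Galois representation
determines this configuration up to isomorphism. The configuration is
$p$-adically continuous in $a$. A map between the configurations of two curves
therefore persists for exponents outside $(0,1)^4$. Frobenius acts on exponents
by a digit shift with many branches. Comparing the branches produces one map
which respects the spaces of twisted differentials with all prescribed zeros
and poles along $Z$. Cross-ratios in these spaces are quotients of theta
functions, and they determine the curve.

Several ingredients have precedents. The continuity is a form of Dwork's
Boyarsky principle~\cite{Dw}, of which we prove the case we need. The passage
from periodic orbits to all branches is modelled on Liv\v{s}ic's theorem in
dynamics~\cite{Li}. The cross-ratio of four points under a pencil underlies
Fay's trisecant identity~\cite{Fay}. Digits of tame characters and theta
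divisors are used together by Tamagawa~\cite{Ta} in characteristic $p$, and
Booher and Voloch~\cite{BV} recover curves over finite fields from
$L$-functions of abelian covers. Mochizuki~\cite{Mo} recovers a $p$-adic
hyperbolic curve from its pro-$p$ fundamental group with its Galois action.
Theorem~\ref{thm:intro-torelli} uses one pure, finite-dimensional
representation and no integral structure. This is what makes it applicable to
reductive types.

\subsection{What Remains of Kantor's Program}

\paragraph{Types not represented by integral points.}
The loci of \cite{CZ} are attached to the types of integral points. Kantor's
Selmer stack also contains other types. By Theorem~\ref{thm:main}(1), each of
them accounts for at most one local point. The full relative analogue of Kim's
conjecture would say that, for suitable choices, all the local points so
obtained are integral. We do not prove this, and we do not obtain an effective
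form of Faltings' theorem.

\paragraph{Prescribed families and explicit levels.}
We do not know whether deep quotients make the cutter exact for a family fixed
in advance. Our integer $N$ comes from a Noetherian argument, and we give no
explicit bound for it.

\subsection{Plan of Paper}
\begin{itemize}
\item \S\ref{s:char} defines the configurations attached to tame characters.
\item \S\ref{s:cont} proves their continuity in the exponents.
\item \S\ref{s:torelli} recovers a curve from its configurations, first at
infinite level and then at finite level.
\item \S\ref{s:app} constructs the families and proves
Theorems~\ref{thm:main} and~\ref{thm:intro-torelli}.
\end{itemize}

\section{Tame Characters and Their Realizations}\label{s:char}

This section sets up the linear-algebraic data from which a curve will be
recovered.
\begin{itemize}
\item \S\ref{ss:covers} recalls the abelian covers and their cohomology.
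\item \S\ref{ss:lattices} attaches a subspace to every choice of exponents.
\item \S\ref{ss:match} introduces Kummer twists and the comparison of two
curves.
\end{itemize}

\subsection{Abelian Covers}\label{ss:covers}

\begin{fact}[{\cite[Expos\'e~XIII]{SGA}}]\label{fact:cover}
Let $B$ be a regular scheme on which $N$ is invertible. Let $C\to B$ be a
smooth proper curve with geometrically connected fibres, $Z\subset C$ an
\'etale divisor, and $P_0$ a section of $C\setminus Z$. The groups
$H_1(C\setminus Z,\Z/N)$ of the geometric fibres form a finite \'etale
$B$-group $\Delta_N$. There is a canonical $\Delta_N$-torsor over
$C\setminus Z$, trivialized along $P_0$, whose geometric fibres are the maximal
abelian covers of exponent $N$. The normalization $Y_N$ of $C$ in this torsor
is a smooth proper curve over $B$, compatible with base change. \'Etale locally
along $Z$, it is obtained by extracting a root of an equation for $Z$.
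\end{fact}

Fix a finite field $k$ of characteristic $p$ with $q$ elements, an embedding
$W(k)\subset\Cp$, and a marked curve $\ul C$ over $k$. For $N$ prime to $p$,
set
\[
\Ch[N]=\Hom(\Delta_N(\bar k),\Cp^\times),\qquad \Ch=\bigcup_N\Ch[N].
\]
For $\chi\in\Ch[N]$, let $V_\chi$ be the $\chi$-eigenspace of
$H^1_{\mathrm{cris}}(\ul Y_N/W(k))\otimes\Cp$. It is independent of $N$, and it
is nonzero because $g\geq2$. The $q$-power Frobenius endomorphism of $\ul Y_N$
induces $\Cp$-linear isomorphisms
\[
\varphi:V_\chi\xrightarrow{\ \sim\ }V_{\varphi\chi}.
\]
The automorphism $\varphi$ of $\Ch$ comes from the Galois action on
$\Delta_N(\bar k)$, and all its orbits are finite.

A \emph{lift} of $\ul C$ is a marked curve $C$ over the integers of a finite
extension of $W(k)[1/p]$ in $\Cp$, whose special fibre is identified with the
base change of $\ul C$. Fix coordinates $T_1,\dots,T_{3g+2}$ on the universal
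deformation ring of $\ul C$ over $W(k)$. Lifts are then the $\Qpb$-points of an
open unit polydisk. The \emph{radius} of a lift is $\max_i|T_i|$.

\begin{fact}[{\cite{BO}; cf.~\cite[\S3.3]{LV}}]\label{fact:BO}
For every lift there is a functorial identification of $H^1_{\dR}(Y_N/\Cp)$
with $H^1_{\mathrm{cris}}(\ul Y_N/W(k))\otimes\Cp$. As the lift varies, it is
given by Gauss--Manin transport, and the Hodge filtration varies
rigid-analytically on the open polydisk.
\end{fact}

\subsection{Lattices}\label{ss:lattices}

Fix a lift $C$. Line bundles and their cohomology are taken over $\Cp$. Let
$L_\chi$ be the $\chi$-eigensheaf of the direct image of $\Oc_{Y_N}$. If $t$ is
a parameter at $P_i$, where $1\leq i\leq4$, then $L_\chi$ is \'etale locally
generated by $t^{\alpha_i(\chi)}$, with
\[
\alpha_i(\chi)\in\Zl\cap[0,1).
\]
The vector $\alpha(\chi)$ records the restriction of $\chi$ to inertia and does
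not depend on the lift. We have
$\alpha(\varphi\chi)\equiv q\,\alpha(\chi)\pmod{\Z^4}$.

Call $\chi$ \emph{unramified} if $\alpha(\chi)=0$, and \emph{fully ramified} if
no $\alpha_i(\chi)$ vanishes. The map $\psi\mapsto L_\psi$ identifies the
unramified characters with the prime-to-$p$ torsion of the Jacobian $J(\Cp)$.

\begin{definition}
A \emph{lattice} is a pair $\xi=(\chi,a)$, with $\chi$ fully ramified and
$a\in\alpha(\chi)+\Z^4$. Put $|a|=a_1+\dots+a_4$ and
\[
L_\xi=L_\chi\Bigl(\sum_{i=1}^4(\alpha_i(\chi)-a_i)P_i\Bigr),
\qquad
M_\xi=L_\xi\otimes\Omega^1_C(Z).
\]
\end{definition}

Thus $L_\xi$ is generated by $t^{a_i}$ at $P_i$, and exterior differentiation
is a logarithmic connection $L_\xi\to M_\xi$ with residues $a_i$. By the
residue theorem,
\[
\deg L_\xi=-|a|,\qquad \deg M_\xi=2g+2-|a|.
\]
In particular, $|a|$ is an integer.

\begin{lemma}\label{lem:lattice}
The complex $L_\xi\to M_\xi$ has hypercohomology $V_\chi$, concentrated in
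degree one. The resulting map $H^0(M_\xi)\to V_\chi$ is injective if
$|a|\geq1$ and surjective if $|a|\leq1-2g$. If $a=\alpha(\chi)$, its image is
the Hodge filtration of $V_\chi$.
\end{lemma}

\begin{proof}
For $a=\alpha(\chi)$, the complex is the $\chi$-part of the direct image of the
de Rham complex of $Y_N$. The deck group acts trivially on $H^0$ and $H^2$.
Increasing $a_i$ by one gives a subcomplex. The quotient is supported at $P_i$,
with differential multiplication by $a_i\neq0$, so it is acyclic. The remaining
claims follow from the exact sequence
\[
H^0(L_\xi)\longrightarrow H^0(M_\xi)\longrightarrow V_\chi
\longrightarrow H^1(L_\xi).\qedhere
\]
\end{proof}

Write $F_\xi\subseteq V_\chi$ for the image of $H^0(M_\xi)$. Call $\xi$
\emph{balanced} if $|a|\in\{1,2,3\}$, and a \emph{Hodge lattice} if
$a\in(0,1)^4$. Hodge lattices are balanced.

\begin{definition}[Predecessors]
Let $\xi=(\chi,a)$ and $n\geq0$. There is a unique $c\in\Z^4$ with
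$0\leq c_i<q^n$ and $a+c\in q^n\Zl^4$. Set
\[
\xi^{(n)}=\bigl(\varphi^{-n}\chi,\ q^{-n}(a+c)\bigr).
\]
\end{definition}

This is a lattice, since multiplication by $q$ is bijective on $\Zl/\Z$. We
have $(\xi^{(n)})^{(m)}=\xi^{(n+m)}$. Predecessors of Hodge lattices are Hodge
lattices. Predecessors of balanced lattices are balanced, because
$0<|a|+|c|<4q^n$.

\subsection{Kummer Twists and Matchings}\label{ss:match}

Let $\ul C'$ be a second marked curve of genus $g$ over $k$. We use primes for
the objects attached to it. Fix an integer $h\geq1$ which kills the groups of
$k$-points of both Jacobians. For $i=1,2,3$, let $\ul w_i\in k(\ul C)$ have
divisor $h(\ul P_i-\ul P_4)$ and value $1$ at $\ul P_0$.

For $s\in\Zl^3$ with denominator $N$, there is a function
$\ul w^{\,s}=\prod_i\ul w_i^{\,s_i}$ on $\ul Y_N$, normalized to be $1$ at the
basepoint. It is defined over $k$ and is an eigenfunction of the deck group.
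Its character $\kappa_s$ satisfies
\[
\varphi\kappa_s=\kappa_{qs},\qquad
\alpha(\kappa_s)\equiv\varepsilon(s)\pmod{\Z^4},\qquad
\varepsilon(s):=h\,(s_1,s_2,s_3,-s_1-s_2-s_3).
\]
In particular, fully ramified characters exist. If $\chi\kappa_s$ is fully
ramified, we define the \emph{twist} of $\xi=(\chi,a)$ by
\[
\xi*s=(\chi\kappa_s,\ a+\varepsilon(s)).
\]
Twisting preserves $|a|$, and
\begin{equation}\label{eq:twist}
(\xi*s)^{(n)}=\xi^{(n)}*q^{-n}s\qquad\text{for }s\in q^n\Zl^3.
\end{equation}

\begin{definition}
A \emph{matching} is a group isomorphism $\gamma:\Ch\to\Ch'$ which commutes
with $\varphi$ and preserves $\alpha$. A \emph{matching of level $N$} is such
an isomorphism $\Ch[N]\to\Ch'[N]$. We put $\gamma(\chi,a)=(\gamma\chi,a)$.
\end{definition}

\begin{lemma}\label{lem:match}
Every matching satisfies $\gamma\kappa_s=\kappa'_s$. Hence it commutes with
twists as well as with predecessors.
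\end{lemma}

\begin{proof}
The homomorphism $s\mapsto\gamma\kappa_s/\kappa_s'$ takes values in the group
of unramified characters $\psi$ with $\varphi\psi=\psi^q$. This group is
finite, since $q$ is not an eigenvalue of Frobenius on $H^1$ of a proper curve.
Its order is prime to $p$, so it receives no nonzero homomorphism from $\Zl^3$.
\end{proof}

\begin{definition}[Linked lifts]\label{def:linked}
Let $C,C'$ be lifts, and let $\gamma$ be a matching, possibly of finite level.
For a balanced lattice $\xi$ whose character $\chi$ lies in the domain of
$\gamma$, set
\[
\Hc(\xi)=\Bigl\{z\in\Hom(V_\chi,V'_{\gamma\chi})\ \Bigm|\
z\bigl(\varphi^nF_{\xi^{(n)}}\bigr)\subseteq\varphi^nF'_{\gamma\xi^{(n)}}
\text{ for all }n\geq0\Bigr\}.
\]
We say that $\gamma$ \emph{links} $C$ and $C'$ if $\Hc(\xi)\neq0$ for all such
Hodge lattices $\xi$.
\end{definition}

We ask only for a nonzero map because that condition is closed.

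\begin{lemma}\label{lem:closed}
Let $V,V'$ be finite-dimensional vector spaces, and consider families of
subspaces $F_j\subseteq V$ and $F'_j\subseteq V'$ of fixed dimensions. For a
finite index set, the existence of a nonzero $z:V\to V'$ with
$zF_j\subseteq F_j'$ for all $j$ is a Zariski-closed condition on the product
of the Grassmannians. For an arbitrary index set, such a $z$ exists if one
exists for each finite subset.
\end{lemma}

\begin{proof}
For the first claim, project the incidence variety along
$\mathbb P(\Hom(V,V'))$. For the second, a filtered intersection of nonzero
subspaces of a finite-dimensional space is nonzero.
\end{proof}

\section{Continuity of Frobenius in the Exponents}\label{s:cont}

The order of $\kappa_s$ may be unbounded as $s$ tends to zero $p$-adically.
This section shows that the associated configurations nevertheless converge.

\begin{proposition}[Continuity]\label{prop:cont}
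Fix a lift $C$ and a fully ramified character $\chi$. For finitely many indices
$j$, let $n_j\geq0$, and let $\eta_j$ be a balanced lattice with character
$\varphi^{-n_j}\chi$. Let $s$ tend to $0$ $p$-adically through a sequence in
$\Zl^3$ for which $\chi\kappa_s$ is fully ramified. Then, for small $s$, there
are isomorphisms $\pi_s:V_{\chi\kappa_s}\to V_\chi$ such that
\[
\pi_s\bigl(\varphi^{n_j}F_{\eta_j*q^{-n_j}s}\bigr)
\longrightarrow\varphi^{n_j}F_{\eta_j}
\]
in the Grassmannian of $V_\chi$, for every $j$.
\end{proposition}

We use the following form of the homological perturbation lemma.

\begin{lemma}\label{lem:perturb}
Let $(K^\bullet,\partial)$ be a bounded complex of $\Cp$-Banach spaces of
countable type. Suppose that its cohomology $H$ is finite-dimensional and
concentrated in one degree. Let $\partial_s$ be differentials on $K^\bullet$
converging to $\partial$ in operator norm. For small $s$ there are mutually
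inverse homotopy equivalences
\[
\iota_s:H\to(K^\bullet,\partial_s),\qquad \pi_s:(K^\bullet,\partial_s)\to H.
\]
They converge in norm to chain maps $\iota,\pi$ for $\partial$ which induce the
identity on $H$.
\end{lemma}

\begin{proof}
The differentials have closed images by the open mapping theorem. Closed
subspaces are complemented \cite[Proposition~10.5]{Sc}. Hence there are
continuous maps $\iota,\pi,\mathsf h$ with $\pi\iota=1$ and
$\iota\pi-1=\partial\mathsf h+\mathsf h\partial$. Put
$\delta=\partial_s-\partial$. For small $\delta$, the series
\[
\iota_s=\sum_{m\geq0}(\mathsf h\delta)^m\iota,\qquad
\pi_s=\sum_{m\geq0}\pi(\delta\mathsf h)^m
\]
converge. By the perturbation lemma~\cite{Cr}, they are inverse homotopy
equivalences for a perturbed differential on $H$. That differential vanishes,
since $H$ lies in one degree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
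Let $C$ be defined over $\Oc_E$, with uniformizer $\varpi$.

\smallskip\noindent\textbf{Step 1: \v Cech complexes.}
Cover $\ul C$ by finitely many affine opens $\ul U_\mu$ defined over $k$, so
that each point of $\ul Z$ lies in exactly one of them. We may assume that each
$\ul U_\mu$ contains at most one point of $\ul Z$ and has an \'etale coordinate
over $k$ with divisor $\ul Z\cap\ul U_\mu$. Let $U_\mu$ be the corresponding
formal open of $C$. Lift the coordinate to a function $t_\mu$ with divisor
$Z\cap U_\mu$.

For a lattice $\xi$, let $K^\bullet(\xi)$ be the total alternating \v Cech
complex of $L_\xi\to M_\xi$ on the generic fibres of the $U_\mu$ over $\Cp$.
Its terms are Banach spaces of countable type. By rigid GAGA, its cohomology is
the one described in Lemma~\ref{lem:lattice}.

\smallskip\noindent\textbf{Step 2: Frobenius.}
Fix $j$, and write $n=n_j$ and $\eta=\eta_j$. Let $\sigma_\mu$ be the
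$\Oc_E$-endomorphism of $U_\mu$ which lifts the $q^n$-power Frobenius of
$\ul C/k$ and satisfies $\sigma_\mu^*t_\mu=t_\mu^{q^n}$. The covers $Y_N\to C$
are Kummer \'etale, and $\sigma_\mu^*Z=q^nZ$. So $\sigma_\mu$ lifts uniquely to
each of them, compatibly with Frobenius on the special fibre.

We use the standard description of Frobenius by local lifts and the homotopies
between them; see \cite[\S1]{Be} and \cite{BO}. For a global form $\omega$, the
class $\varphi^n[\omega]$ is represented by the cocycle
\begin{equation}\label{eq:frob}
\Bigl(\sigma_\mu^*\omega,\ \int_{\sigma_\mu}^{\sigma_\nu}\omega\Bigr),
\qquad
\int_{\sigma_\mu}^{\sigma_\nu}y\,dt
=\sum_{m\geq1}\frac{(\sigma_\nu^*t-\sigma_\mu^*t)^m}{m}\,
\sigma_\mu^*\bigl(\partial_t^{[m-1]}y\bigr).
\end{equation}
Here $t=t_\mu$, and $\partial_t^{[m]}=\partial_t^m/m!$ is the divided
derivative, which has norm at most one on overlaps. The description also
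applies to our forms with poles along $Z$. Indeed, the overlaps avoid $Z$, and
the chain map defined by these lifts and homotopies commutes with enlarging the
allowed poles.

Choose once and for all a lattice $\xi$ with character $\chi$ whose exponents
are at most $q^{n_j}$ times those of $\eta_j$, for every $j$. Then
\eqref{eq:frob} sends sections of $M_{\eta*q^{-n}s}$ to $K^1(\xi*s)$.

\smallskip\noindent\textbf{Step 3: Untwisting.}
Lift $\ul w_i$ to a function $w_{i\mu}$ on $U_\mu\setminus Z$ which is a power
of $t_\mu$ times a unit on $U_\mu$. By Hensel's lemma there is a unique root
\[
u_{\mu,s}=\prod_iw_{i\mu}^{s_i}
\]
on the cover which reduces to $\ul w^{\,s}$. Multiplication by $u_{\mu,s}$
identifies $L_\xi$ with $L_{\xi*s}$ over $U_\mu$. On each intersection we use
the smallest index. This identifies $K^\bullet(\xi*s)$ with $K^\bullet(\xi)$ as
graded Banach spaces. In the same way, we identify the \v Cech cochains of
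$M_{\eta*q^{-n}s}$ with those of $M_\eta$.

After these identifications, $s$ enters the differentials and \eqref{eq:frob}
only through the following expressions, evaluated at $s$ or at $q^{-n}s$:
\begin{gather*}
d\log u_{\mu,s}=\sum_is_i\,d\log w_{i\mu},
\qquad
\frac{u_{\nu,s}}{u_{\mu,s}}
=\prod_i\Bigl(\frac{w_{i\nu}}{w_{i\mu}}\Bigr)^{s_i},\\
\frac{\sigma_\mu^*u_{\mu,s}}{u_{\mu,q^ns}}
=\prod_i\Bigl(\frac{\sigma_\mu^*w_{i\mu}}{w_{i\mu}^{q^n}}\Bigr)^{s_i},
\qquad
\frac{\partial_t^{[m]}u_{\mu,s}}{u_{\mu,s}}.
\end{gather*}
In the second and third expressions, the bases are congruent to $1$ modulo
$\varpi$, so the powers are given by binomial series. The fourth is needed only
on overlaps. There it is a polynomial in the binomial coefficients
$\binom{s_i}{l}$ whose coefficients are integral functions. All four are
therefore $p$-adically continuous in $s$ for the supremum norm, and the fourth
is bounded by one.

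It follows that each term of the series in \eqref{eq:frob} is continuous in
$s$. The $m$-th term has operator norm $O(|\varpi^m/m|)$, uniformly in $s$. So
the differentials, and the operator $\Lambda_s$ on cochains defined by
\eqref{eq:frob}, converge in norm to their values at $s=0$.

\smallskip\noindent\textbf{Step 4: Cohomology.}
Apply Lemma~\ref{lem:perturb} to $K^\bullet(\xi)$. This gives maps $\pi_s$,
independent of $j$, which induce isomorphisms $V_{\chi\kappa_s}\to V_\chi$.
Since $\eta$ is balanced, $\deg M_\eta\geq2g-1$. The lemma therefore also
applies to the \v Cech complex of $M_\eta$, and gives isomorphisms
$\iota_s:H^0(M_\eta)\to H^0(M_{\eta*q^{-n}s})$. The composite
\[
\pi_s\Lambda_s\iota_s:H^0(M_\eta)\longrightarrow V_\chi
\]
has image $\pi_s(\varphi^nF_{\eta*q^{-n}s})$. It converges to
$\omega\mapsto\varphi^n[\omega]$, which is injective by
Lemma~\ref{lem:lattice}. Hence the images converge.
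\end{proof}

\section{The Torelli Theorem}\label{s:torelli}

This section proves that linked lifts are isomorphic.
\begin{itemize}
\item \S\ref{ss:rigid} removes Frobenius from the problem.
\item \S\ref{ss:cross} studies a cross-ratio function on a Picard variety.
\item \S\ref{ss:inf} combines the two at infinite level.
\item \S\ref{ss:fin} passes to a uniform finite level.
\end{itemize}

\subsection{Rigidity}\label{ss:rigid}

\begin{proposition}\label{prop:rigid}
Suppose that a matching $\gamma:\Ch\to\Ch'$ links $C$ and $C'$. For every fully
ramified $\chi$ there is a nonzero linear map $z:V_\chi\to V'_{\gamma\chi}$
such that
\[
zF_\xi\subseteq F'_{\gamma\xi}
\qquad\text{for all lattices }\xi=(\chi,a)\text{ with }|a|\geq1.
\]
\end{proposition}

\begin{proof}
Write $\mathbf 1=(1,1,1,1)$, and let $e_1,\dots,e_4$ be the standard basis of
$\Z^4$.

\smallskip\noindent\textbf{Step 1: $\Hc(\xi)\neq0$ for every balanced $\xi$.}
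Let $\xi=(\chi,a)$. The map $\varepsilon$ identifies $\mathbb R^3$ with the
vectors of sum zero, and $\Zl^3$ is dense in $\Z_p^3\times\mathbb R^3$. So
there is a sequence $s$, tending to zero $p$-adically, such that
$a+\varepsilon(s)$ tends to $\frac{|a|}4\mathbf 1\in(0,1)^4$ in the real
topology. Eventually $\xi*s$ is a Hodge lattice, and then $\Hc(\xi*s)\neq0$.

Fix $m$. Apply Proposition~\ref{prop:cont} to both curves, with the
predecessors $\xi^{(n)}$ and $\gamma\xi^{(n)}$ for $0\leq n\leq m$. By
\eqref{eq:twist}, Lemma~\ref{lem:match} and Lemma~\ref{lem:closed}, there is a
nonzero map satisfying the conditions with $n\leq m$ in the definition of
$\Hc(\xi)$. As $m$ is arbitrary, $\Hc(\xi)\neq0$.

\smallskip\noindent\textbf{Step 2: Branching.}
Among the balanced lattices with character $\chi$, choose $\xi_0=(\chi,a_0)$
with $\dim\Hc(\xi_0)$ minimal. Suppose that $\varphi^n\chi=\chi$, and that
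$\xi$ is balanced with $\xi^{(n)}=\xi_0$. By Definition~\ref{def:linked},
\[
\Hc(\xi)\subseteq\varphi^n\,\Hc(\xi_0)\,\varphi^{-n}.
\]
Minimality forces equality. The right-hand side is nonzero and does not depend
on $\xi$. Each of its elements therefore satisfies
$zF_\xi\subseteq F'_{\gamma\xi}$ simultaneously for all balanced $\xi$ with
$\xi^{(n)}=\xi_0$.

\smallskip\noindent\textbf{Step 3: All balanced lattices.}
Let $\mathcal T$ be a finite set of balanced lattices with character $\chi$.
Let $n$ tend to infinity through the integers with $\varphi^n\chi=\chi$. Choose
$s_n\in q^{\lfloor n/2\rfloor}\Z^3$ with
\[
\varepsilon(s_n)=q^n\Bigl(a_0-\frac{|a_0|}4\mathbf 1\Bigr)+O(q^{n/2})
\]
in the real norm. The character $\kappa_{s_n}$ is trivial. For
$\xi=(\chi,a)\in\mathcal T$, the vector
\[
q^na_0-a-\varepsilon(s_n)=q^n\,\frac{|a_0|}4\,\mathbf 1+O(q^{n/2})
\]
is integral. For large $n$ its coordinates lie in $[0,q^n)$, which says that
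$(\xi*s_n)^{(n)}=\xi_0$.

By Step~2, one nonzero map respects the subspaces attached to all the lattices
$\xi*s_n$ with $\xi\in\mathcal T$. Now $s_n\to0$ $p$-adically.
Proposition~\ref{prop:cont}, with all $n_j=0$, and Lemma~\ref{lem:closed} give
one nonzero map which respects $F_\xi$ for all $\xi\in\mathcal T$. Since
$\mathcal T$ was arbitrary, one nonzero $z$ does so for all balanced lattices
with character $\chi$.

\smallskip\noindent\textbf{Step 4: Larger $|a|$.}
If $|a|\geq1$, then $H^0(M_{(\chi,a)})$ injects into $V_\chi$, so
\[
F_{(\chi,a+e_1+e_2)}=F_{(\chi,a+e_1)}\cap F_{(\chi,a+e_2)}.
\]
The same holds for $C'$. Induction on $|a|$ completes the proof.
\end{proof}

\subsection{The Cross-Ratio Function}\label{ss:cross}

Let $C/\Cp$ be a non-hyperelliptic marked curve. For distinct
$i,j\in\{1,2,3,4\}$, put
\[
\Theta_{ij}=\{M\in\Pic^{g+1}(C)\mid H^0(M(-P_i-P_j))\neq0\}.
\]
These are translates of the theta divisor, which is irreducible and is
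preserved by no nonzero translation. On $C$, linearly equivalent effective
divisors of degree two are equal. So the six divisors $\Theta_{ij}$ are
distinct.

If $M$ lies on none of them, then $H^0(M)$ is a plane containing the four
distinct lines $H^0(M(-P_i))$. Let $\delta_{ij}$ be the determinant of
evaluation at $P_i$ and $P_j$ on this plane. The cross-ratio of the four lines
is
\[
\Psi(M)=\frac{\delta_{12}\delta_{34}}{\delta_{13}\delta_{24}}.
\]
It is a rational function on $\Pic^{g+1}(C)$.

\begin{lemma}\label{lem:cross}
Let $C$ and $C'$ be non-hyperelliptic marked curves of genus $g$ over $\Cp$.
\begin{enumerate}
\item No nonzero translation preserves $\Psi$.
\item Let $U:\Pic^{g+1}(C)\to\Pic^{g+1}(C')$ be an isomorphism of varieties,
with linear part $u:J\to J'$, such that $\Psi'\circ U=\Psi$. Then there is an
isomorphism $\tau:C\to C'$ with $\tau(Z)=Z'$ and $\tau_*=\pm u$.
\end{enumerate}
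\end{lemma}

\begin{proof}
By Riemann--Roch, the locus where $h^0(M)>2$ has dimension $g-3$. Outside it,
$\delta_{ij}$ is a section of a line bundle with zero set $\Theta_{ij}$. The
Pl\"ucker relation gives
$1-\Psi=\delta_{14}\delta_{23}/(\delta_{13}\delta_{24})$. Hence the prime
divisors along which $\Psi$ equals $0$, $\infty$ and $1$ form the three pairs
\begin{equation}\label{eq:pairs}
\{\Theta_{12},\Theta_{34}\},\qquad
\{\Theta_{13},\Theta_{24}\},\qquad
\{\Theta_{14},\Theta_{23}\}.
\end{equation}

(1) A nonzero translation preserving $\Psi$ must exchange the two members of
each pair. Then $P_3+P_4-P_1-P_2\sim P_2+P_4-P_1-P_3$. This gives
$2P_2\sim2P_3$, which is impossible.

(2) The map $U$ carries each pair in \eqref{eq:pairs} to the corresponding pair
for $C'$. So $u$ respects the principal polarizations. By Torelli's theorem
\cite[Theorem~12.1]{MiJ}, $u=\pm\tau_*$ for an isomorphism $\tau:C\to C'$. We
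identify the two curves by $\tau$.

The involution $M\mapsto\Omega^1_C(Z)\otimes M^{-1}$ has linear part $-1$, and
it preserves each pair in \eqref{eq:pairs} by Riemann--Roch. After composing
with it if necessary, we obtain a translation, by a class $\lambda$, which
carries each pair to its primed counterpart. Thus, for each of the three
partitions $\{i,j\}\sqcup\{l,m\}$, either
\[
P_i+P_j+\lambda\sim P_i'+P_j'
\qquad\text{or}\qquad
P_i+P_j+\lambda\sim P_l'+P_m',
\]
with the same alternative for both parts of the partition.

Relabelling the $P_i'$ by a double transposition changes the alternative for
exactly two partitions. We may therefore assume that the same alternative holds
for all three. If it is the second, subtraction gives
$P_i+P_i'\sim P_j+P_j'$. Then $P_1=P_2'$ and $P_1=P_3'$, a contradiction. If it
is the first, we get $P_i+P_j'\sim P_j+P_i'$, and hence $P_i=P_i'$ for all $i$.
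So $Z=Z'$.
\end{proof}

\subsection{Infinite Level}\label{ss:inf}

\begin{theorem}\label{thm:inf}
Let $C,C'$ be lifts with non-hyperelliptic generic fibres, linked by a matching
$\gamma:\Ch\to\Ch'$. Then there are an isomorphism $\tau:C\to C'$ over $\Cp$
and a sign such that $\tau(Z)=Z'$ and
\[
\tau_*L_\psi\simeq(L'_{\gamma\psi})^{\pm1}
\qquad\text{for all unramified }\psi.
\]
\end{theorem}

\begin{proof}
Fix a fully ramified character $\chi_0$, and $a_*\in\alpha(\chi_0)+\Z^4$ with
$|a_*|=1-2g$. Let $I$ be the finite set of $a\in a_*+\Z_{\geq0}^4$ with
$|a|\leq g+3$. For unramified $\psi$, put
\[
M_a=M_{(\chi_0\psi,a)}=M_{(\chi_0,a)}\otimes L_\psi,
\qquad F_a=F_{(\chi_0\psi,a)}.
\]
Define $M_a'$ and $F'_a$ in the same way using $\gamma(\chi_0\psi)$.

When $|a|=g+3$, these line bundles have degree $g-1$. Call $\psi$
\emph{general} if $M_a$ and $M'_a$ have no sections for all such $a\in I$. This
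requires $L_\psi$ and $L'_{\gamma\psi}$ to lie in certain dense open subsets of
$J$ and $J'$.

\smallskip\noindent\textbf{Step 1: The cross-ratios agree for general $\psi$.}
For every $a\in I$ we have $H^1(M_a)=0$, so $h^0(M_a)=g+3-|a|$. The same holds
for $M'_a$. Thus $F_a$ is a line if $|a|=g+2$. If $|a|=g+1$, it is a plane
containing the four distinct lines $F_{a+e_i}$. Counting dimensions gives
\[
H^0(M_a)=H^0(M_{a+e_1})+H^0(M_{a+e_2})\qquad(a\in I,\ |a|\leq g+1).
\]
So the lines span $F_{a_*}$, which is all of $V_{\chi_0\psi}$ by
Lemma~\ref{lem:lattice}. Each line lies in one of the planes.

Let $z$ be given by Proposition~\ref{prop:rigid} for $\chi_0\psi$. On a plane
$F_a$, the map $z$ cannot have rank one. Otherwise at least three of the four
lines would map onto the image of $z$, whereas their targets $F'_{a+e_i}$ are
distinct. So $z$ is zero or injective on each plane.

The planes $F_a$ and $F_{a+e_i-e_j}$ share the line $F_{a+e_i}$, and any two
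planes indexed by $I$ are joined by a chain of such moves inside $I$. If $z$
vanished on one plane, it would therefore vanish on all of them, and be zero.
So $z$ maps each plane with its four lines isomorphically to its counterpart.

Fix $a\in I$ with $|a|=g+1$, and put $M=M_{(\chi_0,a)}$ and
$M'=M'_{(\gamma\chi_0,a)}$. We have shown that
\begin{equation}\label{eq:psi}
\Psi(M\otimes L_\psi)=\Psi'(M'\otimes L'_{\gamma\psi})
\qquad\text{for all general }\psi.
\end{equation}

\smallskip\noindent\textbf{Step 2: The matching is algebraic.}
The points $(L_\psi,L'_{\gamma\psi})$ form a divisible subgroup of
$J\times J'$. Its Zariski closure $G$ is therefore an abelian subvariety, and
$G$ surjects onto both factors. The points coming from general $\psi$ are then
dense in $G$. By \eqref{eq:psi},
\[
\Psi(M\otimes L)=\Psi'(M'\otimes L')
\]
as rational functions of $(L,L')\in G$.

If $(L,0)\in G$, then translation by $L$ preserves $\Psi$, so $L=0$ by
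Lemma~\ref{lem:cross}(1). The same holds for the second factor. Thus $G$ is the
graph of an isomorphism $u:J\to J'$ with $u(L_\psi)=L'_{\gamma\psi}$. Apply
Lemma~\ref{lem:cross}(2) to the map $M\otimes L\mapsto M'\otimes u(L)$.
\end{proof}

\subsection{Finite Level}\label{ss:fin}

\begin{theorem}\label{thm:fin}
Fix $g\geq3$, the field $k$, a radius $\rho<1$ in $p^{\Q}$, and an integer
$N_0$ prime to $p$. There is a multiple $N$ of $N_0$, prime to $p$, with the
following property. Let $C,C'$ be lifts of radius at most $\rho$ of marked
curves of genus $g$ over $k$, with non-hyperelliptic generic fibres. If a
matching $\gamma$ of level $N$ links them, then there is an isomorphism
$\tau:C\to C'$ over $\Cp$ such that
\[
\tau(Z)=Z',\qquad \tau_*=\pm\gamma\ \text{ on }J[N_0].
\]
\end{theorem}

\begin{proof}
There are finitely many marked curves of genus $g$ over $k$, and the property
is preserved when $N$ is replaced by a multiple. So we may fix $\ul C$ and
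$\ul C'$. Pairs of lifts of radius at most $\rho$ are the $\Qpb$-points of a
closed polydisk $\mathbb B$, which we regard as an affinoid over $\Cp$.

For a matching $\gamma$ and a level $n$, let
$\mathcal E(\gamma,n)\subseteq\mathbb B$ be the locus where $\Hc(\xi)\neq0$ for
all Hodge lattices with character in $\Ch[n]$. The spaces $V_\chi$ and the maps
$\varphi$ are constant on $\mathbb B$, and the Hodge filtrations vary
analytically by Fact~\ref{fact:BO}. By Lemma~\ref{lem:closed},
$\mathcal E(\gamma,n)$ is Zariski closed in $\mathbb B$. It depends only on the
restriction of $\gamma$ to $\Ch[n]$. Since $\Oc(\mathbb B)$ is Noetherian,
there is a multiple $n(\gamma)$ of $N_0$ with
\[
\mathcal E(\gamma,n(\gamma))=\bigcap_n\mathcal E(\gamma,n).
\]

The set of matchings is the inverse limit of the finite sets of matchings of
level $n$, so it is compact. Hence there are finitely many matchings
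$\gamma_j$ such that every matching agrees with some $\gamma_j$ at level
$n(\gamma_j)$. Let $N_1$ be a common multiple of $N_0$ and the $n(\gamma_j)$,
prime to $p$. Images stabilize in an inverse system of finite sets. So there is
a multiple $N$ of $N_1$ such that every matching of level $N$ agrees at level
$N_1$ with a full matching. (If there is no full matching, this means that
there is none of level $N$.)

Suppose now that a matching $\gamma$ of level $N$ links $C$ and $C'$. It agrees
with some $\gamma_j$ at level $n(\gamma_j)$. So the pair $(C,C')$ lies in
$\mathcal E(\gamma_j,n(\gamma_j))$, and $\gamma_j$ links $C$ and $C'$.
Theorem~\ref{thm:inf} gives $\tau$, and $\gamma_j=\gamma$ on $J[N_0]$.
\end{proof}

\section{Applications to Reductive Galois Types}\label{s:app}

This section deduces the theorems of the introduction.
\begin{itemize}
\item \S\ref{ss:galois} passes from Galois representations to linked lifts.
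\item \S\ref{ss:families} constructs the abelian-by-finite families.
\item \S\ref{ss:proof} proves exactness.
\end{itemize}

\subsection{From Galois Representations to Linked Lifts}\label{ss:galois}

\begin{lemma}\label{lem:galois}
Let $E/\Qp$ be a finite extension with residue field $k$, and let $C,C'$ be
marked curves of genus $g$ over $\Oc_E$. Suppose that two isomorphisms as in
Theorem~\ref{thm:intro-torelli} are given, for some $N$ prime to $p$. Then the
induced map $\gamma:\Ch[N]\to\Ch'[N]$ is a matching of level $N$, and it links
$C$ and $C'$.
\end{lemma}

\begin{proof}
The deck groups act faithfully on $H^1$, so the isomorphism between them is
$G_E$-equivariant. Hence $\gamma$ commutes with $\varphi$. It preserves
$\alpha$ because it respects inertia.

Equivariance for $G_E$ and for the deck groups is a system of $\Qp$-linear
conditions. It has an invertible solution over $\Qpb$, so it has one over
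$\Qp$. Apply the crystalline comparison theorem~\cite{Fa} over $E$, and its
functoriality over an unramified extension which splits the deck groups. We
obtain an isomorphism between the first crystalline cohomologies of $\ul Y_N$
and $\ul Y'_N$ which respects $\varphi$, the deck actions and the Hodge
filtrations. For a Hodge lattice $\xi$ with character $\chi\in\Ch[N]$, its
restriction to $V_\chi$ is a nonzero element of $\Hc(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-torelli}]
Apply Theorem~\ref{thm:fin} with $\#k=p^{d!}$, $\rho=p^{-1/d}$ and $N_0=1$.
Replace $E$ by its unramified extension with residue field $k$. Marked curves
over $\Oc_E$ have radius at most $\rho$, so Lemma~\ref{lem:galois} gives an
isomorphism over $\Cp$. It is defined over $\bar E$, since $g\geq2$.
\end{proof}

\subsection{The Families}\label{ss:families}

We construct a finite \'etale cover $\Xc_1\to\Xc$ and a marked curve $C$ over
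$\Xc_1$, by a variant of the Kodaira--Parshin construction. Note that a curve
of genus at least $2$ in characteristic zero with a faithful action of
$(\Z/\ell)^2$, for $\ell$ an odd prime, is not hyperelliptic. Otherwise this
group would embed in $\mathrm{PGL}_2$. In particular, the genus of such a curve
is at least $3$.

\paragraph{The curve case.}
Choose $\ell\in\{5,7\}$ different from $p$, and invert it. Apply
Fact~\ref{fact:cover} twice with exponent $\ell$, starting from the basepoint,
to obtain finite \'etale covers $\Xc''\to\Xc'\to\Xc$. The curve $\Xc''$ has a
smooth compactification $C_0$ over $\Oc_{K,S}$.

If $X$ is affine, then $X'$ has at least $\ell$ punctures, and $X''\to X'$ has
ramification index $\ell$ at each. By Riemann--Hurwitz, $C_0$ has genus at
least $2$. This is also true if $X$ is projective. The geometric deck group of
$X''\to X'$ contains $(\Z/\ell)^2$, so the generic fibre of $C_0$ is not
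hyperelliptic.

Let $\Xc_1$ be the scheme of ordered $5$-tuples of distinct points in a fibre
of $\Xc''\to\Xc$. Let $C$ be the constant curve $C_0\times\Xc_1$, marked by the
five tautological sections.

\paragraph{The moduli case.}
Let $\Xc_1$ be the disjoint union of $r$ copies of $\Xc$. On the $j$-th copy,
let $C$ be the maximal unramified abelian cover of exponent $\ell$ of the
universal curve, pointed over its $j$-th section. The level structure
identifies the deck group with $\Gamma=(\Z/\ell)^{2g_0}$, so the fibres in
characteristic zero are not hyperelliptic. Mark $C$ by the translates of its
basepoint under five fixed distinct elements of $\Gamma$.

\paragraph{The abelian scheme.}
In both cases, let $g$ be the genus of $C$, and let $m$ be the degree of
$\Xc_1\to\Xc$. Take $N$ from Theorem~\ref{thm:fin} with
\[
\#k=p^{\,d!\,m!},\qquad \rho=p^{-1/d},\qquad N_0=\ell.
\]
Invert $N$, and let $A\to\Xc_1$ be the relative Jacobian of $Y_N$. The numbers
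$g$, $m$ and $N$ depend only on the data listed in Theorem~\ref{thm:main}. This
proves the last assertion of that theorem.

\medskip
Let $x_1,y_1$ be geometric points of the generic fibre of $\Xc_1$. Call an
isomorphism $J_{x_1}[\ell]\to J_{y_1}[\ell]$ \emph{geometric} if it is the
identity (curve case), or if the two points lie on the same copy of $\Xc$ and
the isomorphism commutes with $\Gamma$ (moduli case). Transport along a path is
geometric. So is the identification by specialization of two points with the
same reduction.

\begin{lemma}\label{lem:separate}
Let $x,y\in\Xc(\overline{\Z}_p)$. Suppose that all points of $\Xc_1$ above them
have $k$-rational reduction and give lifts of radius at most $\rho$. Suppose
also that for every $x_1$ above $x$ there are a point $y_1$ above $y$ and a
matching of level $N$ which links $C_{x_1}$ and $C_{y_1}$ and is geometric on
$J[\ell]$. Then $x=y$.
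\end{lemma}

\begin{proof}
Theorem~\ref{thm:fin} gives $\tau:C_{x_1}\to C_{y_1}$ with
$\tau(Z_{x_1})=Z_{y_1}$ and $\tau_*=\pm\gamma$ on $J[\ell]$. We use Serre's
lemma: an automorphism of a polarized abelian variety which is trivial on the
$\ell$-torsion, for $\ell\geq3$, is the identity \cite[Proposition~17.5]{MiA}.

In the curve case, $\tau$ is an automorphism of $C_0$ with $\tau_*=\pm1$. As
$C_0$ is not hyperelliptic, $\tau$ is the identity. So $Z_{x_1}=Z_{y_1}$. These
divisors lie over $x$ and $y$ respectively, and hence $x=y$.

In the moduli case, Serre's lemma shows that $\tau$ commutes with $\Gamma$. So
$\tau$ descends to an isomorphism between the curves classified by $x$ and $y$.
If $x_1$ lies on the $j$-th copy, this isomorphism respects the level
structures and the $j$-th marked points. An isomorphism respecting the level
structures is unique, so it is the same for all $j$. Thus $x$ and $y$ have the
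same image in $\mathcal M_{g_0,r}[\ell]$, and $x=y$.
\end{proof}

\subsection{Exactness}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E'$ be the unramified extension of $E$ with residue field $k$. The fibres
of $\Xc_1$ over points of $\Xc(\Oc_E)$ split over $\Oc_{E'}$, and
$|\varpi|\leq\rho$.

\smallskip\noindent\textbf{Part (1).}
Let $x,y\in\Xc(\Oc_E)$, and let $\theta$ be a $G_E$-fixed point of the
reductive path torsor. We have
\[
\mathcal L_{\bar x}=\bigoplus_{x_1\mapsto x}H^1(Y_{N,\bar x_1},\Qp),
\]
and similarly for $y$. A path from $x$ to $y$ induces a bijection
$x_1\mapsto y_1$ between the fibres of $\Xc_1$, together with isomorphisms
$\Delta_{N,\bar x_1}\to\Delta_{N,\bar y_1}$. These respect inertia and are
geometric on $J[\ell]$. Transport along the path maps the summand of $x_1$ to
that of $y_1$, and intertwines the deck actions.

Only finitely many collections of bijections and isomorphisms occur, and
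compatibility with a given collection is a Zariski-closed condition. So
$\theta$ is compatible with the collection of some path. For each $x_1$,
Lemma~\ref{lem:galois} over $E'$ shows that the resulting matching links
$C_{x_1}$ and $C_{y_1}$. Lemma~\ref{lem:separate} gives $x=y$.

\smallskip\noindent\textbf{Part (2).}
Clearly $\Phi(b)\in\mathscr W_b$. Conversely, let $y\in D_b^+(\Qpb)$ satisfy
$\Phi(y)\in\mathscr W_b$. At each point of $\Xc_1$ above $b$, the deformation
coordinates $T_i$ are power series over $\Oc_{E'}$ in the coordinates of
$D_b^+$, with constant terms divisible by $\varpi$. So the points above $y$
give lifts of radius at most $\rho$. Decompose
\[
H^1_{\dR}(A_b/E)\otimes\Cp=\bigoplus_{b_1\mapsto b}\ \bigoplus_\chi V_{b_1,\chi}.
\]

Choose a field isomorphism $\Cp\simeq\mathbb C$. The Gauss--Manin connection
has regular singularities, so $\Rc^{\dR}$ becomes the Zariski closure of the
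topological monodromy. As in Part~(1), each of its elements permutes the
summands in the same way as some loop. Over $\Cp$, the group $\Rc^{\varphi=1}$
is thus a finite union of closed subsets on which this permutation is constant.
For one such subset $Q$, the point $\Phi(y)$ lies in the closure of
$Q\cdot\Phi(b)$.

Fix $b_1$, and write the permutation as $(b_1,\chi)\mapsto(b_1',\gamma\chi)$.
Since it comes from a loop, $\gamma$ is a group isomorphism which preserves
$\alpha$ and is geometric on $J[\ell]$. The elements of $Q$ commute with the
Frobenius $\varphi$ of $k$, which is a power of the $E$-linear Frobenius. No
summand is zero, so $\gamma$ also commutes with $\varphi$. It is therefore a
matching of level $N$.

For $z\in Q$, the subspace $z\Phi(b)$ is the direct sum of its intersections
with the summands, and their dimensions do not depend on $z$. The subspaces with
these properties form a closed product of Grassmannians, which thus contains
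$\Phi(y)$. If we use $z\Phi(b)$ as the second Hodge filtration in
Definition~\ref{def:linked}, then the restrictions of $z$ are nonzero elements
of $\Hc(\xi)$ for all Hodge lattices $\xi$ of level $N$. By
Lemma~\ref{lem:closed}, these spaces remain nonzero for $\Phi(y)$.

Let $y_1$ be the point above $y$ with the same reduction as $b_1'$. By
Fact~\ref{fact:BO}, the $b_1'$-component of $\Phi(y)$ is the Hodge filtration
of $Y_{N,y_1}$. So $\gamma$ links $C_{b_1}$ and $C_{y_1}$. This holds for every
$b_1$, and Lemma~\ref{lem:separate} gives $y=b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply Theorem~\ref{thm:main}(1) with $E=K_v$. The sets
$\Sigma_b^{\mathrm{glob}}$ and $\Sigma_b^{\mathrm{loc}}$ contain $b$. Their
points have neutral reductive path torsor, and so have the type of $b$ over
$K_v$ in the sense of Definition~\ref{def:type}.
\end{proof}

\end{document}
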